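\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\slr}{\mathfrak{sl}(2,\R)}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sig}{\sigma}
\newcommand{\we}{\wedge}
\newcommand{\n}{\nabla}

\begin{document}
\title[Complete K\"ahler-Einstein $4$-manifolds]{On the classification of complete cohomogeneity one K\"ahler-Einstein $4$-manifolds}
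\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the complete simply connected K\"ahler-Einstein $4$-manifolds whose isometry group has dimension at least three, for every sign of the Einstein constant. This covers all complete cohomogeneity one metrics, diagonal or not, under groups of every Bianchi type. For a negative Einstein constant the result is an explicit list of complex surfaces, without repetitions. We also show that in each complex dimension $n\ge2$, Calabi's tube is the only complete simply connected K\"ahler-Einstein manifold of negative scalar curvature with Euclidean symmetry $E(n)$.
\end{abstract}

\section{Introduction}

Einstein metrics of cohomogeneity one are best understood for compact groups. In dimension four, the closed Einstein manifolds with an isometry group of dimension at least three were recently classified by Broder \cite{br}, with additions by Donovan \cite{do}. Complete K\"ahler-Einstein metrics with an $SU(2)$ action were analyzed by Dancer and Strachan \cite{ds}.

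Non-compact groups have been treated one at a time. Aazami and Maschler \cite{am} gave a complete example for a quotient of the Heisenberg group. Maschler and Ream \cite{mr} found all complete diagonal metrics with negative Einstein constant for the Euclidean group $E(2)$, and went on to study solitons in \cite{mr2}. They left aside $SL(2,\R)$, the Poincar\'e group $E(1,1)$ and the non-unimodular groups. Our main result settles the problem for all groups.

\begin{thm}\label{main}
Let $(M,g)$ be a complete simply connected K\"ahler-Einstein $4$-manifold, with Einstein constant $\lambda$, whose isometry group has dimension at least three. Up to homothety, it is one of the following.
\begin{itemize}
\item[$\lambda>0$:] $\C P^2$ or $\C P^1\times\C P^1$, with the symmetric metric.
\item[$\lambda=0$:] $\R^4$, the Eguchi-Hanson space, the Taub-NUT space, or the double cover of the Atiyah-Hitchin manifold.
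\item[$\lambda<0$:] the ball, the bidisc, or a member of an explicit list consisting of disc bundles and one punctured disc bundle, of three families with simple isometry group, and of tube domains. Every member of the list occurs, and no two are isometric.
\end{itemize}
\end{thm}

The list is given in Theorem~\ref{list}. Since local Killing fields extend to the universal cover, the theorem applies to any complete K\"ahler-Einstein $4$-manifold in which some open set has three independent Killing fields. With only two Killing fields there is no list with finitely many parameters, because the tube over any convex planar domain containing no line is then an example.

For solvable groups the answer is short, and for the Euclidean group it holds in all dimensions.

\begin{thm}\label{solv}
Let $M$ be a complete simply connected K\"ahler-Einstein manifold with $\lambda=-1$, and let $\g$ be a Lie algebra of Killing fields of $M$.
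\begin{enumerate}
\item[(i)] If $\dim_\C M=n\ge2$ and $\g\cong\mathfrak e(n)$, then $M$ is the tube over the unit ball of $\R^n$.
\item[(ii)] Let $\dim_\C M=2$. If $\g\cong\mathfrak e(1,1)$, then $M$ is the bidisc or the tube over $\{x_1>0,\ x_1x_2>1\}$. If $\g$ has Bianchi type {\rm IV}, then $M$ is the tube over $\{x_1>0,\ x_2>x_1\log x_1\}$. If it has type {\rm V}, then $M$ is the bidisc. Types {\rm I} and ${\rm VII}_h$, $h\ne0$, do not occur.
\end{enumerate}
\end{thm}

In particular, the complete $E(2)$ metrics of \cite{mr} are all isometric to the one constructed by Calabi in \cite{c1}.

The surfaces in our list are not new as complex manifolds, and the existence of their metrics follows from Calabi's ansatz \cite{c2} or from the theorems of Cheng-Yau and Mok-Yau \cite{cy,my}. Several were studied individually, see \cite{bl,ds,go,ka}. The closest earlier classification is Isaev's \cite{i1,i2}, of Kobayashi hyperbolic surfaces with automorphism group of dimension three or four. Complete K\"ahler-Einstein surfaces need not be hyperbolic, and we do not use that work. What we add is that the list is exhaustive, with no assumption on the group, the form of the metric or the complex structure. For $\lambda=0$ we reduce to the known case of $SU(2)$, and the case $\lambda>0$ is classical.

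Our method for $\lambda<0$ depends on the group. When it is solvable with trivial center, $M$ is a tube over a convex domain, and the problem becomes one of plane geometry. This step is a version of the theorem of Shima and Yagi \cite{sy} that complete Hessian manifolds are covered by convex domains. In the other cases we reduce the Dancer-Strachan system to the single equation $u'u''=F(s)e^{2u}$, with six possible functions $F$. Completeness restricts the behavior of $u$ at both ends of its interval, and a comparison argument shows that this behavior determines $u$.

Section~\ref{sec:kill} determines the possible Lie algebras of Killing fields, and Section~\ref{sec:list} states the classification for $\lambda<0$. Section~\ref{sec:tube} treats tube domains and proves Theorem~\ref{solv}. Section~\ref{sec:ode} treats the simple and Heisenberg algebras. In Section~\ref{sec:rep} we exclude repetitions, and in Section~\ref{sec:flat} we consider $\lambda\ge0$.

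\section{Killing fields}\label{sec:kill}

\subsection{Background}
Manifolds are connected, $\omega=g(J\cdot,\cdot)$ is the K\"ahler form, and $\ii$ is the Lie algebra of all Killing fields. We use the following results.
\begin{enumerate}
\item[(R1)] Einstein metrics are real analytic \cite{dk}. On a simply connected analytic Riemannian manifold, a Killing field of a connected open subset extends globally \cite{no}. An isometry between connected open subsets of two complete simply connected analytic manifolds extends to a global isometry \cite[Ch.~VI]{kn}.
\item[(R2)] Let $f:N\to M$ be a holomorphic map of K\"ahler-Einstein manifolds of equal dimension with $\lambda=-1$. If $N$ is complete then $f^*\mathrm{vol}_M\le\mathrm{vol}_N$ \cite{y2,my}. Hence a complex manifold has at most one complete metric of this kind, and it is invariant under all biholomorphisms.
\item[(R3)] Such a metric exists on every bounded pseudoconvex domain in $\C^n$ \cite{my}, and on every relatively compact, smoothly bounded, strictly pseudoconvex domain in a Stein manifold \cite{cy}.
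\item[(R4)] A simply connected homogeneous Einstein $4$-manifold is symmetric \cite{je}.
\end{enumerate}
Isotropy groups are compact, so if $X\in\ii$ has a zero, then $\ad X$ is semisimple with imaginary eigenvalues.

Until Section~\ref{sec:flat}, $(M,g,J)$ is complete, simply connected and K\"ahler-Einstein with $\lambda=-1$. Its real dimension is four unless stated otherwise. If it is symmetric, it is the ball $\BB\subset\C^2$ or the bidisc $\Delta^2$.

As $\Ric$ is nondegenerate, there are no nonzero parallel $(2,0)$-forms. Therefore Killing fields are holomorphic, and in dimension four an orientation preserving local isometry sends $\omega$ to $\pm\omega$. For $X\in\ii$ put $\mu_X=-\frac12\operatorname{div}JX$. The Bochner formula $\n\operatorname{div}JX=-2\Ric(JX)$ and the naturality relation $Y\mu_X=\mu_{[Y,X]}$ give, in any dimension,
\begin{equation}\label{mom}
\n\mu_X=-JX,\qquad \omega(X,Y)=\mu_{[X,Y]}.
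\end{equation}

Suppose a three-dimensional subalgebra $\g\subset\ii$ has a three-dimensional orbit, and let $\GG$ be its simply connected group, which acts on $M$. A unit speed geodesic $\gamma(r)$ normal to this orbit is normal to all orbits it meets. Let $I$ be the maximal interval around the initial point on which these orbits are three-dimensional. The map $(r,h)\mapsto h\cdot\gamma(r)$ is a local diffeomorphism $I\times\GG\to M$, and it pulls $g$ back to
\begin{equation}\label{coh}
dr^2+g_r,
\end{equation}
with each $g_r$ left invariant.

\subsection{The possible Lie algebras}

\begin{lemma}\label{two}
If a subalgebra of $\ii$ of dimension at least three has orbits of dimension at most two on an open set, then $M$ is the bidisc.
\end{lemma}
\begin{proof}
Shrink the open set so that the orbits foliate it. At each of its points some nonzero $W$ in the subalgebra vanishes. The flow of $W$ preserves the nearby leaves, so $\n W$ annihilates the normal space. As $\n W$ is nonzero and complex linear, its kernel is a complex line, equal to the normal space. The zero set of $W$ is thus a totally geodesic integral surface of the normal distribution.

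The orbits are complex curves, hence minimal. They are also umbilic, since the flow of $W$ rotates the tangent plane and fixes the normal plane. So they too are totally geodesic, and $g$ is locally a product of two surfaces of curvature $-1$. Now apply (R1).
\end{proof}

\begin{lemma}\label{center}
If $\g$ in \eqref{coh} has nonzero center, then $\dim\ii\ge4$.
\end{lemma}
\begin{proof}
Let $Z\neq0$ be central. Then $\mu_Z$ and $|Z|$ are $\GG$-invariant, so by \eqref{mom} we have $Z=J\partial_s$ for a new parameter $s=s(r)$. The field $\partial_s=-JZ$ is holomorphic, so $J$ does not depend on $s$. With $\eta=-ds\circ J$, it follows that locally
\[
g=|Z|^2(ds^2+\eta^2)+\xi(s)\,g_\Sigma,
\]
where $g_\Sigma$ is an invariant metric on the local quotient $\Sigma$ of $\GG$ by the flow of $Z$. By invariance, $g_\Sigma$ has constant curvature and $d\eta$ is a constant multiple of its area form. The three local Killing fields of $\Sigma$ therefore lift to fields preserving $\eta$. Together with $Z$ they give four local Killing fields of $g$, which extend by (R1).
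\end{proof}

\begin{prop}\label{alg}
If $\dim\ii\ge3$ and $M$ is not symmetric, then the generic orbits are three-dimensional and one of the following holds.
\begin{enumerate}
\item[(a)] $\dim\ii=4$ and $\ii$ has nonzero center. The algebra $\g=[\ii,\ii]$ is $\su(2)$, $\slr$ or the Heisenberg algebra, and has three-dimensional orbits. The metrics $g_r$ are all invariant under a circle of automorphisms of $\g$.
\item[(b)] $\ii$ is $\su(2)$ or $\slr$.
\item[(c)] $\ii=\R\ltimes_A\R^2$ with $A$ invertible.
\end{enumerate}
\end{prop}
\begin{proof}
The statement on orbits follows from (R4) and Lemma~\ref{two}. Let $o$ lie on a three-dimensional orbit with unit normal $\nu$. The isotropy algebra at $o$ annihilates $\nu$ and $J\nu$, so it has dimension at most one, and $\dim\ii\le4$.

If $\dim\ii=3$, its center is trivial by Lemma~\ref{center}. A three-dimensional Lie algebra is either simple or of the form $\R\ltimes_A\R^2$, and the latter has a center when $A$ is singular. This gives (b) or (c).

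Let $\dim\ii=4$, and let $W$ span the isotropy algebra at $o$. Then $\ii=\mathfrak c\oplus\mathrm{span}(X_1,X_2)$, where $\mathfrak c=\ker\ad W$ is two-dimensional and abelian, $\ad W$ rotates the $X_1X_2$-plane, and $X_1,X_2$ span a complex line at $o$. The bracket $X_3=[X_1,X_2]$ lies in $\mathfrak c$, and is nonzero by \eqref{mom}.

For $Y\in\mathfrak c$, the map $\ad Y$ acts on the $X_1X_2$-plane and commutes with $\ad W$. It is trace-free there, because $[Y,[X_1,X_2]]=0$. So it is a multiple of $\ad W$. Thus $\ii$ has nonzero center, and $\g=\mathrm{span}(X_1,X_2,X_3)$ is one of the three stated algebras.

The field $W$ vanishes along the normal geodesic through $o$. If $W$ belonged to the ideal $\g$, the orbits of $\g$ near $o$ would have dimension at most two, contradicting Lemma~\ref{two}. So the orbit of $\g$ through $o$ is three-dimensional, and the flow of $W$ provides the circle of automorphisms.
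\end{proof}

\section{The classification for $\lambda<0$}\label{sec:list}

For $\Omega\subset\R^n$ let $T(\Omega)=\Omega+i\R^n$. Write $t_\pm=\max(\pm t,0)$ for real $t$, and let $\delta(z,z')=|z-z'|/|1-\bar zz'|$ on the unit disc $\Delta$. For $R>0$, $0<\rho\le1$ and $k=1,2,\ldots$ define
\begin{align*}
\cQ_R&=\{z\in\C^3\ |\ z_1^2+z_2^2+z_3^2=1,\ |z|^2<\cosh 2R\},\\
\cA_\rho&=\{(z_1,z_2)\in\Delta^2\ |\ \delta(z_1,\bar z_2)<\rho\},\\
\cB_{k,\rho}&=\{(\zeta,w)\in\C^2\ |\ \zeta\pm w^{k/2}\in\Delta,\ \delta(\zeta+w^{k/2},\zeta-w^{k/2})<\rho\}.
\end{align*}
The last definition does not depend on the choice of square root. Let $\cB_{\infty,\rho}$ be the universal cover of $\cB_{1,\rho}\setminus\{w=0\}$. The first two families are Grauert tubes over the sphere and the hyperbolic plane. The third consists of cyclic covers of invariant domains in the symmetrized bidisc $\cB_{1,1}$.

\begin{thm}\label{list}
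Each complex surface below carries a unique complete K\"ahler-Einstein metric with $\lambda=-1$, with $\ii$ as indicated, and no two of these metrics are isometric. Every complete simply connected K\"ahler-Einstein $4$-manifold with $\lambda=-1$ and $\dim\ii\ge3$ is holomorphically isometric to one of them.
\begin{enumerate}
\item Symmetric spaces: $\BB$ and $\Delta^2$.
\item $\dim\ii=4$:
\begin{enumerate}
\item the unit disc bundle of $\mathcal O(-k)\to\C P^1$, for the standard hermitian metric, $k\ge3$;
\item $\{|w|^2<e^{-|z|^2}\}\subset\C^2$;
\item $\{|z|^2+|w|^{1/\kappa}<1\}\subset\C^2$, with $\kappa>0$, $\kappa\ne\frac12$;
\item the universal cover of $\BB\setminus\{w=0\}$.
\end{enumerate}
\item $\ii=\su(2)$ in {\rm(a)}, and $\ii=\slr$ in {\rm(b), (c)}:
\begin{enumerate}
\item $\cQ_R$, with $R>0$;
\item $\cA_\rho$, with $0<\rho<1$, $\rho\ne1/\sqrt2$;
\item $\cB_{k,\rho}$, with $1\le k\le\infty$, $0<\rho\le1$, $(k,\rho)\ne(2,1)$.
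\end{enumerate}
\item $\ii$ solvable of dimension three: the tubes $T(\Omega)$, where $\Omega$ is
\begin{enumerate}
\item $\{x_1^2+x_2^2<1\}$;
\item $\{x_1>0,\ x_2>x_1\log x_1\}$;
\item $\{x_1>0,\ x_2>x_1^\beta\}$, with $-1\le\beta<0$ or $\beta>1$;
\item $\{x_2>(x_1)_+^\beta+\alpha\,(x_1)_-^\beta\}$, with $\beta>1$, $0\le\alpha\le1$, $(\alpha,\beta)\ne(1,2)$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
Uniqueness is (R2). For the rest we follow the cases of Proposition~\ref{alg}. Case (c) is settled by Proposition~\ref{tube} and Lemma~\ref{convex}, which produce the surfaces (4) and their metrics. Cases (a) and (b) are settled by Propositions~\ref{biax} and \ref{triax}, which do the same for (2) and (3). Proposition~\ref{rep} shows that the excluded parameter values give the ball or the bidisc, that $\ii$ is as stated, and that no further coincidences occur.
\end{proof}

\section{Solvable groups}\label{sec:tube}

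\subsection{Tube domains}

\begin{prop}\label{tube}
Let $\dim_\C M=n$, and let $\fa\subset\ii$ be an $n$-dimensional abelian subalgebra whose nonzero elements have no zeros. Then $M$ is biholomorphic to $T(\Omega)$, with $\fa$ acting by imaginary translations, where $\Omega$ is a convex domain containing no line. It is determined by $(M,J,\fa)$ up to affine maps. A Killing field $X$ normalizing $\fa$ is an affine field $Az+v$, where $A$ is the real matrix of $-\ad X|_\fa$.

Conversely, for every convex domain $\Omega$ containing no line, $T(\Omega)$ carries a complete K\"ahler-Einstein metric with $\lambda=-1$.
\end{prop}
\begin{proof}
Let $Y_1,\ldots,Y_n$ be a basis of $\fa$. By \eqref{mom}, $\omega(Y_j,Y_k)=0$, so the commuting fields $Y_j$, $JY_j$ form a frame. As $M$ is simply connected, there is a local biholomorphism $z=x+iy:M\to\C^n$ with $Y_j=\partial_{y_j}$, unique up to a translation. The flows of the $Y_j$ identify $M$ with $\Sigma\times\R^n$, where $\Sigma=\{y=0\}$. Thus $\Sigma$ is connected and complete, and $x:\Sigma\to\R^n$ is a local diffeomorphism. By \eqref{mom}, the metric on $\Sigma$ has components $g_{jk}=\partial\mu_{Y_j}/\partial x_k$.

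Call $(q,q')\in\Sigma\times\Sigma$ \emph{joined} if the affine segment from $x(q)$ to $x(q')$ lifts to a path $\ell:[0,1]\to\Sigma$ from $q$ to $q'$. The joined pairs form a nonempty open set. For such a pair, with $v=x(q')-x(q)$,
\[
\int_0^1|\dot\ell|^2\,dt=\sum_jv_j\big(\mu_{Y_j}(q')-\mu_{Y_j}(q)\big).
\]
The right side is bounded along any convergent sequence of joined pairs. By completeness and the Arzel\`a-Ascoli theorem, a subsequence of the lifts converges to a lift of the limiting segment. So the set of joined pairs is also closed, and all pairs are joined. Hence $x$ is injective with convex image $\Omega$, and $M=T(\Omega)$.

If $\Omega$ contained a line, $M$ would contain polydiscs with a fixed center, one radius arbitrarily large and the other radii fixed. Applying (R2) to these would force the volume form of $g$ to vanish at the center. So $\Omega$ contains no line.

If $X$ normalizes $\fa$, with holomorphic components $X^j$, then $[X,Y_k]\in\fa$ says that $\partial X^j/\partial z_k$ is a real constant, namely the entry of $-\ad X|_\fa$.

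For the converse, an affine map takes $\Omega$ into an orthant. So $T(\Omega)$ is a convex subdomain of a product of half-planes. It is thus biholomorphic to a bounded pseudoconvex domain, and (R3) applies.
\end{proof}

Let $\g=\R\ltimes_A\fa\subset\ii$ with $\fa=\R^2$ and $A$ invertible. For $0\ne Y\in\fa$, the map $\ad Y$ is nilpotent and nonzero on $\g$, so $Y$ has no zeros. Proposition~\ref{tube} applies, and after a translation $\Omega$ is invariant under the linear group $e^{tA}$. Conversely, by (R2), such an invariance gives Killing fields forming the algebra $\g$.

\subsection{Invariant convex domains}
The next lemma is an affine counterpart of Hildebrand's list of semi-homogeneous cones \cite{hi}.

\begin{lemma}\label{convex}
Let $\Omega\subset\R^2$ be a convex domain containing no line, invariant under $e^{tA}$ with $A$ invertible. Up to linear maps, $\Omega$ is a quadrant or one of the domains in Theorem~\ref{list}(4), with $(\alpha,\beta)=(1,2)$ allowed. Each of these domains has such a symmetry.
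\end{lemma}
\begin{proof}
We may multiply $A$ by a nonzero constant and put it in real Jordan form. Note that $\Omega$ cannot contain two rays with opposite directions, since it would then contain a line.

\subsubsection*{Case 1: nonreal eigenvalues}
If their real part is nonzero, the nontrivial orbits are spirals with convex hull $\R^2$, which is impossible. Otherwise $\Omega$ is a disc.

\subsubsection*{Case 2: $A$ is the identity}
Then $\Omega$ is a sector of angle less than $\pi$, hence linearly equivalent to a quadrant.

\subsubsection*{Case 3: a Jordan block}
The orbits in $\{x_1>0\}$ are the graphs $x_2=x_1\log x_1+Cx_1$, and those in $\{x_1<0\}$ are their negatives. The convex hull of a graph of the first kind contains the region above it, and so contains upward rays. For the second kind it contains downward rays. So we may assume $\Omega\subset\{x_1>0\}$. Then $\Omega$ is the region above one graph, and a shear makes $C=0$.

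\subsubsection*{Case 4: $A=\mathrm{diag}(1,\beta)$, $\beta\ne1$}
Exchanging the axes if necessary, $-1\le\beta<0$ or $\beta>1$. The orbits off the axes are the curves $|x_2|=C|x_1|^\beta$ in each open quadrant. In the first quadrant, the convex hull of such a curve contains the region above it. As in Case 3, we may assume $\Omega\subset\{x_2>0\}$.

If $\beta<0$, the hull also contains horizontal rays, so we may assume $\Omega\subset\{x_1>0\}$. Then $\Omega=\{x_1>0,\ x_2>Cx_1^\beta\}$ with $C\ge0$, which is a quadrant or (4c).

If $\beta>1$, then $\Omega\cap\{\pm x_1>0\}$ is given by $x_2>C_\pm|x_1|^\beta$, with $C_\pm\in[0,\infty]$ not both zero and not both infinite. Reflect $x_1$ and rescale $x_2$. If one constant is infinite we obtain a quadrant or (4c), and if both are finite we obtain (4d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{solv}]
For (i), a nonzero translation in $\mathfrak e(n)$ has nonzero nilpotent adjoint action, so it has no zeros. By Proposition~\ref{tube}, $M=T(\Omega)$, and $\so(n)$ acts affinely on $\Omega$ with the standard linear part. This action has a fixed point in $\R^n$, by invertibility of the linear part if $n=2$ and by compactness of $\mathrm{Spin}(n)$ if $n\ge3$. So $\Omega$ is a ball.

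For (ii), types ${\rm VII}_h$, V, IV and $\mathfrak e(1,1)$ are Cases 1, 2, 3, and Case 4 with $\beta=-1$. The tube over a quadrant is the bidisc. For type I, the orbits are isotropic by \eqref{mom}, so Lemma~\ref{two} would make $M$ the bidisc. But $\slr\oplus\slr$ has no three-dimensional abelian subalgebra.
\end{proof}

\section{The simple and Heisenberg groups}\label{sec:ode}

In this section $\g\subset\ii$ is $\su(2)$, $\slr$ or the Heisenberg algebra, and has a three-dimensional orbit.

\subsection{Reduction to one equation}
Diagonalization arguments like the following are well known, cf. \cite{da,dt}.

\begin{lemma}\label{diag}
There is a basis $X_1,X_2,X_3$ of $\g$, whose dual left invariant forms satisfy $d\sig_i=p_i\,\sig_j\we\sig_k$ for cyclic $(i,j,k)$, such that for a suitable direction of $r$,
\begin{equation}\label{abc}
g=dr^2+a^2\sig_1^2+b^2\sig_2^2+c^2\sig_3^2,\qquad \omega=c\,dr\we\sig_3+ab\,\sig_1\we\sig_2 .
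\end{equation}
Here $a,b,c$ are positive functions of $r$, $p_3=1$, and $p_1,p_2\in\{0,\pm1\}$.
\end{lemma}
\begin{proof}
Fix $r_0\in I$. As $\g$ is unimodular, $[X,Y]=N(X\times Y)$ for a $g_{r_0}$-symmetric operator $N$ \cite{mi}. Let $L$ be the shape operator of the orbit. By the Codazzi equation, $\Ric(\partial_r,X)=0$ means $\operatorname{tr}(L\circ\ad X)=0$ for all $X\in\g$. This says that $LN$ is symmetric, so $L$ and $N$ have a common orthonormal eigenbasis $X_i$.

The sign changes of two of the $X_i$ are automorphisms of $\g$ preserving $g_r$ and $dg_r/dr$ at $r_0$. The tangential Einstein equations form a second order ODE for $g_r$ that is invariant under automorphisms. So these sign changes preserve every $g_r$, and $g$ is diagonal.

They also induce orientation preserving isometries of $I\times\GG$ fixing $I\times\{e\}$, and so send $J\partial_r$ to $\pm J\partial_r$. Hence $J\partial_r$ is a multiple of one basis vector, which we call $X_3$. Adjusting signs gives \eqref{abc}. By \eqref{mom}, $[X_1,X_2]\ne0$, so $p_3\ne0$. Replacing $(r,X_3)$ by $(-r,-X_3)$ if necessary, and rescaling the $X_i$, normalizes the $p_i$.
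\end{proof}

Define $s$ by $ds=dr/c$, and let a prime denote $d/ds$. In the variable $t$ of \cite{ds,mr} this is $ds=ab\,dt$. Let $u$ be a function with $u'=ab$, and put $\tau=b/a$. The condition $d\omega=0$ reads $u''=c^2$, so
\begin{equation}\label{umet}
g=u''(ds^2+\sig_3^2)+u'(\tau^{-1}\sig_1^2+\tau\sig_2^2),\qquad \omega=d(u'\sig_3).
\end{equation}
The forms $ds+i\sig_3$ and $\theta=\sig_1+i\tau\sig_2$ have type $(1,0)$. Integrability of $J$ gives $d\theta\we\theta\we(ds+i\sig_3)=0$, that is
\begin{equation}\label{ric}
\tau'=p_1-p_2\tau^2 .
\end{equation}
Thus $\tau=f_1/f_2$ for positive solutions of $f_1'=p_1f_2$, $f_2'=p_2f_1$. We may translate $s$, replace $(X_1,X_2)$ by $(X_2,-X_1)$, and in the Heisenberg case rescale $X_1,X_2$ by reciprocal factors. This leaves six possibilities.
\[
\begin{array}{c|c|c|c|c|c}
\text{row}&\g&(p_1,p_2)&f_1&f_2&\text{domain}\\ \hline
1&\text{Heisenberg}&(0,0)&1&1&\R\\
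2&\su(2)&(1,1)&e^s&e^s&\R\\
3&\slr&(-1,-1)&e^{-s}&e^{-s}&\R\\ \hline
4&\su(2)&(1,1)&\sinh s&\cosh s&(0,\infty)\\
5&\slr&(1,-1)&\sin s&\cos s&(0,\pi/2)\\
6&\slr&(-1,-1)&-\sinh s&\cosh s&(-\infty,0)
\end{array}
\]
Following \cite{ds}, we call rows 1--3 \emph{biaxial} and rows 4--6 \emph{triaxial}. Case (a) of Proposition~\ref{alg} is biaxial, since the circle of automorphisms rotates $X_1,X_2$ and forces $a=b$ and $p_1=p_2$.

Put $F=f_1f_2$. The $(2,0)$-form $(ds+i\sig_3)\we(f_2\sig_1+if_1\sig_2)$ is closed, and its squared norm is a constant multiple of $F/(u'u'')$. So the Ricci form is $-i\partial\bar\partial\log(u'u''/F)$. For any function $h(s)$ we have $2i\partial\bar\partial h=d(h'\sig_3)$, which vanishes only if $h$ is constant. After adding a constant to $u$, the Einstein condition is therefore
\begin{equation}\label{ode}
u'u''=F(s)\,e^{2u},\qquad u'>0.
\end{equation}

\subsection{Solutions}
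Let $(s_-,s_+)$ be the interval corresponding to $I$. Since $u'$ increases, the limit $m=\lim_{s\to s_-}u'\ge0$ exists. In rows 1, 2, 3 and 6 put
\[
\kappa=m+p_1 .
\]

\begin{prop}\label{ends}
Completeness of $M$ implies the following.
\begin{enumerate}
\item[(i)] In rows 4 and 5, $s_-=0$ and $m=0$.
\item[(ii)] In the other rows, $s_-=-\infty$, $\kappa\ge0$, and $u'u''\to0$ at $s_-$. If $m>0$, then $dc/dr\to\kappa$ at $s_-$. If $m>0$ and $\kappa>0$, then $X_3$ has a zero in $M$.
\item[(iii)] In row 2, either $m=0$ or $\kappa=k/2$ for an integer $k\ge3$. In row 6, either $\kappa=0$ or $\kappa=2/k$ for an integer $k\ge1$.
\item[(iv)] In rows 4--6, $R:=s_+$ is finite and $u\to\infty$ as $s\to R$.
\end{enumerate}
\end{prop}
\begin{proof}
The functions $a,b,c$ are the lengths along $\gamma$ of three orthogonal Killing fields. At a finite endpoint of $I$ they have finite limits, and $abc\to0$ by maximality of $I$. So at such an endpoint
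\begin{equation}\label{fin}
Fe^{2u}=abc^2\to0.
\end{equation}
Also, the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
\big(r(s_2)-r(s_1)\big)^2=\Big(\int_{s_1}^{s_2}\sqrt{u''}\,ds\Big)^2\le(s_2-s_1)\big(u'(s_2)-u'(s_1)\big).
\end{equation}

\subsubsection*{The left end}
Suppose $s_-$ is finite. Then $u$ has a finite limit there, and by \eqref{cs} this end is at finite distance. By \eqref{fin}, $F(s_-)=0$. So we are in row 4 or 5, with $s_-=0$, and $u'=a^2\tau\to0$. This proves (i), and shows that $s_-=-\infty$ in the other rows.

In those rows, $2Fe^{2u}=(u'^2)'$ is integrable near $-\infty$, and its logarithmic derivative tends to $2\kappa$. Hence $\kappa\ge0$ and $Fe^{2u}\to0$. If $m>0$, then $c^2=Fe^{2u}/u'\to0$ and
\[
\frac{dc}{dr}=\frac{c'}c=\frac{F'}{2F}+u'-\frac{u''}{2u'}\longrightarrow\kappa .
\]
If also $\kappa>0$, then $c$ decays exponentially in $s$. So $\gamma$ reaches, at finite distance, a point $q$ where $X_3=0$. This proves (ii).

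\subsubsection*{The bolt}
Let $m,\kappa>0$. Along $\gamma$ we have $X_3=cJ\dot\gamma$, so $\n_{\dot\gamma}X_3=\kappa J\dot\gamma$ at $q$. As $\n X_3$ is complex linear, $\exp(tX_3)$ rotates $\dot\gamma$ at $q$ through the angle $\kappa t$.

In row 2, $\exp(4\pi X_3)$ is the identity of $SU(2)$. So $2\kappa\in\Z$, and $\kappa=m+1>1$.

In row 6, $m=\kappa+1>0$ always holds. The element $\exp(2\pi X_3/\kappa)$ fixes $\gamma$ pointwise, so its adjoint action preserves $g_r$. This action rotates the $X_1X_2$-plane through $2\pi/\kappa$. Since $a\ne b$, the angle is a multiple of $\pi$. This proves (iii).

\subsubsection*{The right end}
Consider rows 4--6, and suppose this end is at finite distance. As $u$ increases, \eqref{fin} gives $F\to0$, and hence $\tau\to0$ or $\tau\to\infty$. Then $u'=a^2\tau=b^2/\tau\to0$, which is impossible for a positive increasing function. So the distance is infinite.

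Only row 4 could have $s_+=\infty$. In that case $u\to\infty$ and eventually $F\ge1$, so $(u'^3)'\ge\frac32(e^{2u})'$. Then eventually $u'\ge e^{2u/3}$, and $u$ blows up at a finite value of $s$, a contradiction. So $R$ is finite. Now \eqref{cs} gives $u'\to\infty$, and \eqref{ode} gives $u\to\infty$.
\end{proof}

\subsection{The biaxial metrics}

\begin{prop}\label{biax}
In rows 1--3, $M$ is the ball or one of the surfaces in Theorem~\ref{list}(2). Each of these surfaces carries a complete metric of this type, with $\dim\ii\ge4$.
\end{prop}
\begin{proof}
Take $\xi=u'$ as the variable, and write $u''=\phi(\xi)$. The logarithmic derivative of \eqref{ode} gives $d(\xi\phi)/d\xi=2\xi(\xi+p_1)$. By Proposition~\ref{ends}(ii), $\xi\phi\to0$ as $\xi\to m$. So
\begin{equation}\label{cal}
g=\frac{d\xi^2}\phi+\phi\,\sig_3^2+\xi(\sig_1^2+\sig_2^2),\qquad
\phi=\tfrac23\xi^2+p_1\xi-\frac{m^2(\frac23m+p_1)}{\xi}.
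\end{equation}
By (R1), the pair $(p_1,m)$ determines $M$. In row 1, rescaling the basis makes $m\in\{0,1\}$. It remains to realize the values allowed by Proposition~\ref{ends}.

The value $m=0$ occurs only in rows 1 and 2, and is realized by the ball. Indeed, the Heisenberg group acts freely on $\BB$, so $m=0$ by Proposition~\ref{ends}(ii), and $SU(2)$ has a fixed point, so $ab\to0$ there.

For $m,\kappa>0$ we use Calabi's construction \cite{c2}. Let $\Sigma$ be the complete simply connected surface of curvature $p_1$, with area form $\omega_\Sigma$. Take a hermitian holomorphic line bundle over $\Sigma$ whose norm satisfies $i\partial\bar\partial\log\|w\|^2=\kappa\,\omega_\Sigma$. For $p_1=1$ this is $\mathcal O(-2\kappa)$. Put $s=\kappa^{-1}\log\|w\|$ and $\sig_3=-ds\circ J$, so that $d\sig_3=\omega_\Sigma$. Since $\phi>0$ on $(m,\infty)$, we can define $\xi$ on the punctured unit disc bundle by $s=-\int_\xi^\infty dt/\phi(t)$.

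As $\phi(m)=0$ and $\frac{d\phi}{d\xi}(m)=2\kappa$, both $\xi$ and $\phi/\|w\|^2$ are smooth positive functions of $\|w\|^2$ up to the zero section. So $g=\phi\,(ds^2+\sig_3^2)+\xi g_\Sigma$ extends smoothly over it. The four-dimensional group of automorphisms of the hermitian bundle covering orientation preserving isometries of $\Sigma$ is transitive on the level sets of $\xi$. Together with $\int^\infty d\xi/\sqrt\phi=\infty$, this shows that $g$ is complete. For $p_1=1,0,-1$ the disc bundles are (2a), (2b) and (2c), the last with $\kappa=\frac12$ giving $\BB$.

Finally, $m>0$ and $\kappa=0$ means $p_1=-1$ and $m=1$. Then $\phi$ has a double zero at $m$, which is therefore at infinite distance. The same formulas, with $s=2\log\|w\|$ in the bundle whose disc bundle is $\BB$, give a complete metric on $\BB\setminus\{w=0\}$. This yields (2d).
\end{proof}

\subsection{The triaxial metrics}

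\begin{lemma}\label{uniq}
In each of rows 4--6, given $m$ and $R$, equation \eqref{ode} has at most one solution on $(s_-,R)$ with $u'\to m$ at $s_-$ and $u\to\infty$ at $R$.
\end{lemma}
\begin{proof}
Let $u_1\ne u_2$ be two such solutions. Put $v=u_1-u_2$ and $E=u_1'^2-u_2'^2$. Then $v'$ has the sign of $E$, and $E'=2F(e^{2u_1}-e^{2u_2})$ has the sign of $v$. By ODE uniqueness, $v$ and $E$ have no common zero. If $v\ge0\ge E$ at some point, then $v>0>E$ everywhere to its left, with $E$ increasing there. This contradicts $E\to0$ at $s_-$. The same holds with $u_1,u_2$ exchanged, so $vE>0$ everywhere. We may assume $u_1>u_2$ and $u_1'>u_2'$.

Choose $s_0<R$ such that $F$ is either positive or decreasing on $[s_0,R]$, and fix $0<\varepsilon<v(s_0)$. For small $h>0$, the function $\tilde u(s)=u_2(s+h)+\varepsilon$ satisfies $\tilde u<u_1$ and $\tilde u'<u_1'$ at $s_0$, and
\[
\tilde u'\tilde u''=e^{-2\varepsilon}F(s+h)\,e^{2\tilde u}\le F(s)\,e^{2\tilde u}\qquad\text{on }[s_0,R-h).
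\]
As long as $\tilde u<u_1$, the difference $u_1'^2-\tilde u'^2$ increases, and hence so does $u_1-\tilde u$. Thus $\tilde u<u_1$ on all of $[s_0,R-h)$. But $\tilde u\to\infty$ at $R-h$, where $u_1$ is finite.
\end{proof}

\begin{prop}\label{triax}
The surfaces $\cQ_R$, $\cA_\rho$ and $\cB_{k,\rho}$ are simply connected and carry complete K\"ahler-Einstein metrics with $\lambda=-1$, belonging to rows 4, 5 and 6 respectively. In rows 4--6, $M$ is one of them.
\end{prop}
\begin{proof}
By Proposition~\ref{ends}, Lemma~\ref{uniq} and (R1), $M$ is determined by the row, by $R$, and in row 6 by $\kappa\in\{0,2,1,\frac23,\ldots\}$. We show that the stated surfaces realize all of these data.

\subsubsection*{Existence of the metrics}
The domain $\cQ_R$ is a disc bundle over $S^2$, and is strictly pseudoconvex and relatively compact in the affine quadric. Taking the hyperbolic midpoint of $z_1,\bar z_2$, or of $\zeta\pm w^{k/2}$, exhibits $\cA_\rho$ and $\cB_{k,\rho}$, $k<\infty$, as disc bundles over $\Delta$.

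The hyperbolic distance $d=2\tanh^{-1}\delta$ is geodesically convex on $\Delta^2$. So $d(z_1,z_2)$ and $d(z_1,\bar z_2)$ are plurisubharmonic, and $\cA_\rho$ is pseudoconvex. The functions $\max_\pm|\zeta\pm w^{k/2}|$ on $\C^2$ and $d(\zeta+w^{k/2},\zeta-w^{k/2})$ on $\cB_{k,1}$ are continuous, and plurisubharmonic off $\{w=0\}$, hence everywhere. So $\cB_{k,\rho}$ is bounded and pseudoconvex, and so is $\cB_{1,\rho}\setminus\{w=0\}$. Now (R3) provides the metrics, and by (R2) they are invariant under all biholomorphisms.

\subsubsection*{The actions}
The group $SO(3)$ acts on $\cQ_R$, with generators $E_j(z)=e_j\times z$. The algebra $\slr$ acts on $\Delta$ with basis
\[
V_0=iz\,\partial_z,\qquad V_1=\tfrac12(1-z^2)\,\partial_z,\qquad V_2=\tfrac i2(1+z^2)\,\partial_z,
\]
where $V_0$ is elliptic. Both bases have structure constants $\pm1$. An automorphism $h$ of $\Delta$ acts on $\cA_\rho$ by $(z_1,z_2)\mapsto(h(z_1),\overline{h(\bar z_2)})$. A field $v(z)\partial_z$ in $\slr$, acting on both points $\zeta\pm w^{k/2}$, induces on $\cB_{k,\rho}$ the field
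\[
\big(v(\zeta)+\tfrac12v_{zz}\,w^k\big)\partial_\zeta+\tfrac2k\,v_z(\zeta)\,w\,\partial_w .
\]
It is complete, because it covers a complete field under the proper map to unordered pairs of points.

\subsubsection*{The data}
Consider the following curves, bases and holomorphic involutions.
\[
\begin{array}{c|c|c|c|c}
&\gamma(s)&(X_1,X_2,X_3)&\text{involution}&\tau\\ \hline
\cQ_R&(i\sinh s,\cosh s,0)&(E_1,E_2,E_3)&z_3\mapsto-z_3&\tanh s\\
\cA_\rho&(i\tan\frac s2,\,i\tan\frac s2)&(V_2,V_0,V_1)&z_1\leftrightarrow z_2&\tan s\\
\cB_{k,\rho}&(0,e^{2s/k})&(V_2,V_1,V_0)&\zeta\mapsto-\zeta&-\tanh s
\end{array}
\]
The parameter ranges are $(0,R)$, $(0,\arcsin\rho)$ and $(-\infty,-\cosh^{-1}(1/\rho))$ respectively. Indeed, along the last two curves $\delta$ equals $\sin s$ and $1/\cosh s$. Each curve leaves every compact set at the right endpoint.

Substitution shows that along $\gamma$ we have $X_3=\pm J\gamma'$ and $X_2=\pm\tau JX_1$. Moreover the involution fixes $\gamma$ and reverses $X_1,X_2$ along it. As the involution is an isometry, $\gamma',X_1,X_2,X_3$ are orthogonal. So $\gamma$ is a reparametrized normal geodesic, and up to signs the $X_i$ form a basis as in Lemma~\ref{diag}, with $b/a=\tau$. By \eqref{ric}, the parameter is the variable $s$ of row 4, 5 or 6. Hence every possible $R$ is attained.

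At the origin of $\cB_{k,\rho}$, the field $V_0$ vanishes and rotates the $w$-axis with speed $2/k$. So $\kappa=2/k$ by Proposition~\ref{ends}(ii). For $\cB_{\infty,\rho}$ the same computation applies in $\cB_{1,\rho}\setminus\{w=0\}$. There $V_0$ has no zero, so $\kappa=0$.
\end{proof}

\section{Coincidences}\label{sec:rep}

\begin{prop}\label{rep}
The surfaces $\cA_1$ and $\cB_{2,1}$ are the bidisc. The surface $\cA_{1/\sqrt2}$ and the tube over $\{x_2>x_1^2\}$ are the ball. The surfaces in Theorem~\ref{list} have the stated algebras $\ii$ and are pairwise non-isometric.
\end{prop}
\begin{proof}
The claims on $\cA_1$, $\cB_{2,1}$ and the tube are immediate. For the action of $\so(2,1)$ on $\BB$, take $\gamma(s)=(i\tan s,0)$, $0<s<\pi/4$, the involution $w\mapsto-w$, and
\[
X_1=-zw\,\partial_z+(1-w^2)\partial_w,\quad X_2=z\partial_w-w\partial_z,\quad X_3=(1-z^2)\partial_z-zw\,\partial_w .
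\]
The computation in Proposition~\ref{triax} gives row 5 with $R=\pi/4$. So $\BB\cong\cA_{1/\sqrt2}$.

\subsubsection*{No surface in (2)--(4) is symmetric}
In \eqref{cal}, the surfaces tangent to $\partial_\xi$ and $X_3$ are totally geodesic, with curvature $-\frac23+m^2(\frac23m+p_1)\xi^{-3}$. In a symmetric space this would be constant. That happens only for $m=0$ or $(p_1,\kappa)=(-1,\frac12)$, which are excluded in (2).

For (3), the three-dimensional simple subalgebras of $\su(2,1)$ are conjugate to $\su(2)$, $\su(1,1)$ or $\so(2,1)$. The first two have the same orbits as $U(2)$ and $U(1,1)$, and so give biaxial rows. The third gives $\cA_{1/\sqrt2}$. In $\slr\oplus\slr$, a simple subalgebra with three-dimensional orbits is the graph of an inner or an outer automorphism. These give $\cB_{2,1}$ and $\cA_1$. All three sets of data are excluded in (3).

For (4), suppose $M$ is symmetric. By Lie's theorem, $\fa=[\g,\g]$ consists of nilpotent elements of $\ii$, so it is conjugate into the nilpotent Iwasawa subalgebra. For the bidisc, that subalgebra is two-dimensional. For the ball it is the Heisenberg algebra, whose two-dimensional subalgebras are conjugate under $U(1)$. So in each case $\fa$ is unique up to conjugation. By Proposition~\ref{tube}, $\Omega$ is affinely equivalent to a quadrant or to $\{x_2>x_1^2\}$. No domain in (4) is of this form.

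\subsubsection*{The algebras}
By Proposition~\ref{alg}, the surfaces in (2) now have $\dim\ii=4$. Each surface in (3) or (4) comes with a three-dimensional algebra $\g$ with trivial center. If $\dim\ii=4$, then $\ii$ is the direct sum of $\g$ and its own center, so $[\ii,\ii]=[\g,\g]$. By Proposition~\ref{alg}(a), $\g$ would be simple and the metric biaxial, which is not the case. So $\ii=\g$.

\subsubsection*{The parameters}
A K\"ahler surface with parallel complex structures of both orientations is locally a product. So an isometry between surfaces in (2)--(4) is holomorphic or antiholomorphic, and it identifies their algebras. In (2) and (3), it therefore preserves the row, the number $m=\inf ab$ when $\g$ is simple, and the range of $\tau$. These determine the parameters.

In (4), it preserves $\fa=[\ii,\ii]$. By Proposition~\ref{tube} it induces an affine equivalence of the domains, which conjugates one matrix $A$ to a multiple of the other. This determines the case of Lemma~\ref{convex}, and $\beta$. For $\beta>1$ the equivalence is linear and diagonal, so it preserves the unordered pair $\{C_+,C_-\}$ up to a common factor. This separates (4c) from (4d) and determines $\alpha$.
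\end{proof}

\section{The cases $\lambda\ge0$}\label{sec:flat}

\subsection{Ricci flat metrics}
A simply connected Ricci flat K\"ahler $4$-manifold is hyperk\"ahler. Its Killing fields act on the space of parallel self-dual forms, giving a homomorphism $\ii\to\so(3)$. The kernel $\mathfrak t$ consists of the triholomorphic fields. The following lemma is in the spirit of Bielawski's work \cite{bi}.

\begin{lemma}\label{tri}
Let $M$ be a complete non-flat hyperk\"ahler $4$-manifold. Then every element of $\mathfrak t$ has a zero, and commuting elements of $\mathfrak t$ are linearly dependent.
\end{lemma}
\begin{proof}
For $0\ne X\in\mathfrak t$, the form $\n X$ is anti-self-dual, so $|\n_XX|^2=\frac14|\n X|^2|X|^2$. Thus $f=|X|^2$ satisfies $|\n f|^2=f|\n X|^2$, while Bochner's formula gives $\operatorname{div}\n f=2|\n X|^2$. Hence $1/f$ is harmonic where it is defined.

If $X$ has no zero, then $1/f$ is constant, because positive harmonic functions on complete manifolds with $\Ric\ge0$ are constant \cite{y1}. Then $X$ is parallel. Its images under the three complex structures complete it to a parallel frame, so $M$ is flat, a contradiction.

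At a zero of $X$, the anti-self-dual map $\n X$ is invertible, so the zero is isolated. A field $Y\in\mathfrak t$ commuting with $X$ vanishes there too. Then $\n X$ and $\n Y$ are commuting elements of $\su(2)$, so $X$ and $Y$ are proportional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $\lambda=0$]
Assume $M$ is not flat. We first show that $\ii$ contains $\su(2)$. If $\ii\to\so(3)$ is onto, this follows from the Levi decomposition. Otherwise the image has dimension at most one, and $\dim\mathfrak t\ge2$. By Lemma~\ref{tri}, for each nonzero $X\in\mathfrak t$ the map $\ad X|_{\mathfrak t}$ is nonzero and semisimple with imaginary eigenvalues. So the Killing form of $\mathfrak t$ is negative definite. The same lemma shows that $\mathfrak t$ has rank one, so $\mathfrak t=\su(2)$.

If the generic $SU(2)$-orbits were two-dimensional, the metric would locally be a warped product $g_B+f^2g_{S^2}$ over a surface $B$. A reflection of $S^2$ is then an orientation reversing isometry. As one half of the Weyl tensor vanishes, so would the other, and $M$ would be flat. So the generic orbits are three-dimensional.

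The complete simply connected hyperk\"ahler $4$-manifolds with an isometric $SU(2)$ action with three-dimensional orbits are known. Up to scale, they are $\R^4$, the Eguchi-Hanson space, the Taub-NUT space and the double cover of the Atiyah-Hitchin manifold; see \cite{bgpp,gp} and \cite[Ch.~9]{ah}.
\end{proof}

\subsection{Positive Einstein constant}

\begin{proof}[Proof of Theorem~\ref{main} for $\lambda>0$]
Here $M$ is a del Pezzo surface. By Matsushima's theorem \cite{ma}, its algebra of holomorphic vector fields is $\ii\otimes\C$, which is reductive of complex dimension at least three. For $\C P^2$ blown up in one or two points this algebra is not reductive, and for three or more points it has dimension at most two. So $M$ is $\C P^2$ or $\C P^1\times\C P^1$. The K\"ahler-Einstein metric is unique up to scale and automorphisms \cite{bm}, so it is the symmetric one.
\end{proof}

Together with Theorem~\ref{list}, this completes the proof of Theorem~\ref{main}.

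\end{document}
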